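\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\II}{\mathbb I}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cR}{\mathcal R}
\newcommand{\one}{\mathbf 1}
\newcommand{\ii}{\mathrm i}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\avg}{\operatorname*{avg}}
\newcommand{\FDP}{\mathrm{FDP}}

\begin{document}

\title{Robust Tuning Free Multiple Testing When $\log p=o(n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fan, Lou and Yu showed that bootstrap $p$-values for the Hodges--Lehmann estimator control the false discovery proportion (FDP) of $p$ weakly correlated tests when $\log p=o(n^{1/5})$. We calibrate the same estimator by empirical likelihood and obtain their conclusion for $\log p=o(n)$, in both the one- and two-sample problems. The correlation condition is no stronger than theirs, the required signal strength is halved, and the only condition on the marginal distributions is continuity. The order is optimal: no procedure works once $\log p\ge n$. The proof uses a Cram\'er type moderate deviation theorem with relative error $O\{(1+x)/\sqrt n\}$ for $0\le x\le c\sqrt n$. We also find the exact exponent for the original one-sample bootstrap. It is valid for $\log p=o(n^{1/3})$, and its FDP can tend to one beyond that exponent.
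\end{abstract}

\section{Introduction}

Studies in genomics, imaging and finance often test a very large number $p$ of location parameters from $n$ heavy-tailed observations. The procedure of \citet{BH} (BH) compares the smallest $p$-values with thresholds of order $1/p$. Its validity therefore depends on the \emph{relative} accuracy of very small $p$-values, and a calibration can be judged by how fast it allows $\log p$ to grow.

This question was studied for $t$-statistics by \citet{FHY}. \citet{LS} showed that normal calibration of BH works for $\log p=o(n^{1/3})$ and can fail beyond that range, while the bootstrap reaches $o(n^{1/2})$ under stronger moment conditions. Those ranges require most pairs of coordinates to be independent. Under a condition on correlations alone, their range is $O(n^{\zeta})$ with $\zeta<3/23$. \citet{CSZ} obtained the range $o(n^{1/2})$ for bootstrapped two-sample $t$-tests. Huber type statistics, which need a tuning parameter, are treated by \citet{ZBFL} and, for $\log p=o(n^{1/3})$, by \citet{CZ}. For Studentized Wilcoxon and Mann--Whitney statistics, the moderate deviation theorems of \citet{SZ}, \citet{CSZ} and, very recently, \citet{WYZG} hold for $x=o(n^{1/6})$. This again corresponds to $\log p=o(n^{1/3})$.

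The closest work is \citet{FLY}, who removed both moment conditions and tuning parameters by using the estimator of \citet{HL} (HL) with a half-sampling bootstrap. Their multiple testing theorem states that the FDP of BH, divided by the proportion of true nulls, converges to the nominal level. It assumes $\log p=o(n^{1/5})$, smooth distributions, weak correlations, and a diverging number of standardized signals above $\lambda_0\sqrt{2\log p}$ for some $\lambda_0>2$.

In this paper we keep their hypotheses and their weighted HL estimator, but we optimize over the weights instead of drawing them at random. The result is the empirical likelihood of \citet{Owen} under a $U$-statistic constraint, as considered by \citet{WDB}; see \citet{JYZ} for a linearized version. There are known reasons to expect good tail behavior. Signed likelihood ratios are accurate in parametric models \citep{BN}, and empirical likelihood has optimal large deviation exponents \citep{Kit}. It has also been used for marginal screening \citep{CTW}. FDP control needs more than an exponent, however. It needs the exact prefactor, uniformly over a nonparametric null, and a law of large numbers for dependent rare events.

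Our contributions are as follows.
\begin{itemize}
\item For every continuous null distribution, the signed root statistic has a normal tail with relative error $O\{(1+x)/\sqrt n\}$ for $x\le c\sqrt n$ (Theorem~\ref{thm:md}).
\item The FDP converges for $\log p=o(n)$ and $\lambda_0>1$, under the correlation condition of \citet{FLY} and without smoothness (Theorem~\ref{thm:fdp}). No procedure can do this for $\log p\ge n$ (Theorem~\ref{thm:lower}).
\item For the one-sample bootstrap of \citet{FLY} itself, the exponent $1/5$ improves to $1/3$ and no further (Theorem~\ref{thm:boot}). A change of calibration is thus necessary.
\end{itemize}

\subsection{Roadmap}
In \S\ref{sec:inf} we define the statistic and state the moderate deviation theorem. Multiple testing is treated in \S\ref{sec:mt} and the bootstrap in \S\ref{sec:boot}. Open points are listed in \S\ref{sec:conc}. The appendix contains the proofs.

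\subsection{Notation}
We write $[n]=\{1,\dots,n\}$, $\bar\Phi=1-\Phi$ for the standard normal tail, and $\one$ for the vector of ones. The Euclidean norm is $\|\cdot\|$. For a function $f$ on $\mathbb R$, $\|f\|_V$ is its supremum norm plus its total variation. The positive constants $c,C$ may change from line to line. They depend only on quantities declared fixed, and never on $n$ or $p$.

\section{Estimation and Inference}\label{sec:inf}

\subsection{One-sample Problem}
Let $X_1,\dots,X_n$ be i.i.d.\ with a continuous distribution, and let $U(t)=\PP\{(X_1+X_2)/2\le t\}$. We test $H_0:U(0)=1/2$. If the pseudomedian $\theta$ is unique, this is the hypothesis $\theta=0$. Put $Z_i=X_i$, $\gamma_{ij}=\II\{i\ne j\}$ and
\[
H_{ij}=\gamma_{ij}\sgn(Z_i+Z_j),\qquad q(u)=\frac{u^\top Hu}{2n},\quad u\in\mathbb R^n .
\]
If the data are shifted to $X_i-s$, then $q(\one)$ is nonincreasing in $s$ and changes sign at the HL estimator $\hat\theta=\operatorname{median}\{(X_i+X_j)/2:i\ne j\}$. For positive weights $u$, $q(u)$ changes sign at the weighted HL estimator. We measure how far the weights must move from $\one$ to bring that estimator to zero. With $\psi(s)=s-1-\log s$ and $\Psi(u)=\sum_i\psi(u_i)$, define
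\begin{equation}\label{eq:T}
\mathcal L=\inf\{\Psi(u):u\in(0,\infty)^n,\ q(u)=0\},\qquad
T=\sgn\{q(\one)\}\sqrt{2\mathcal L},\qquad P=2\bar\Phi(|T|),
\end{equation}
where $\inf\emptyset=\infty$. The constraint is homogeneous, so optimal weights average to one and $\mathcal L$ is minus the log empirical likelihood ratio. The $p$-value $P$ involves no tuning parameter and no resampling.

\subsection{Two-sample Problem}
Let $X_1,\dots,X_{n_1}$ and $Y_1,\dots,Y_{n_2}$ be independent i.i.d.\ samples from two continuous distributions, which may differ in shape. We test $H_0:\PP(X_1\le Y_1)=1/2$. Put $n=n_1+n_2$ and $Z=(X_1,\dots,X_{n_1},-Y_1,\dots,-Y_{n_2})$. Let $\gamma_{ij}$ be the indicator that $i$ and $j$ belong to different samples, and define $H,q,T,P$ as above. In the two-sample problem we always impose the following condition.

\begin{assumption}\label{as:size}
$\min(n_1,n_2)\ge\bar\eta n$ for a fixed $\bar\eta>0$.
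\end{assumption}

The two problems can now be treated together. In both, $H_0$ says that $\EE H_{ij}=0$ for all $i,j$. Define
\[
g_{ij}(z)=\gamma_{ij}\EE\sgn(z+Z_j),\qquad g_i=\frac1n\sum_jg_{ij},\qquad G_i=g_i(Z_i),\qquad\sigma^2=\frac1n\sum_i\EE G_i^2 .
\]
The function $g_i$ is monotone, bounded by one, and the same for all $i$ in a given sample.

\subsection{Moderate Deviation}
\begin{theorem}\label{thm:md}
In either problem, under $H_0$,
\[
\left|\frac{\PP(T>x)}{\bar\Phi(x)}-1\right|+\left|\frac{\PP(T<-x)}{\bar\Phi(x)}-1\right|\le\frac{C(1+x)}{\sqrt n}
\qquad\text{for }0\le x\le c\sqrt n .
\]
The constants are absolute in the one-sample problem and depend only on $\bar\eta$ in the two-sample problem.
\end{theorem}

Thus $\PP(P\le t)/t\to1$ uniformly for $\log(1/t)=o(n)$, and $T$ satisfies a Berry--Esseen bound of order $n^{-1/2}$. For the standardized HL estimator, \citet{FLY} obtain the range $x=o(n^{1/6})$ and the rate $n^{-1/2}\log n$. The usual skewness term $x^3/\sqrt n$ is absent here because $\mathcal L$ nearly equals the log likelihood ratio of the change of measure that makes $\{T>x\}$ typical.

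\section{Large-scale Multiple Testing}\label{sec:mt}

Now let each observation be a $p$-dimensional vector with continuous marginals. A subscript $\ell$ marks quantities computed from coordinate $\ell$. Let $\cH_0$ be the set of true nulls, $p_0=|\cH_0|$, and $V(t)=\sum_{\ell\in\cH_0}\II\{P_\ell\le t\}$. For a fixed $\alpha\in(0,1)$, BH rejects the $R=\max\{r\ge 0:P_{(r)}\le\alpha r/p\}$ smallest $p$-values, where $P_{(0)}=0$. Its false discovery proportion is $\FDP=V(\alpha R/p)/\max(R,1)$.

\subsection{FDP Control}
For $k,\ell\in\cH_0$, let $\rho_{k\ell}=\operatorname{Corr}(\sum_iG_{ik},\sum_iG_{i\ell})$.

\begin{assumption}\label{as:dep}
There are fixed $\rho\in[0,1)$ and $0\le\phi<(1-\rho)/(1+\rho)$, and a sequence $\epsilon_p=o\{(\log p)^{-2}\}$, such that $|\rho_{k\ell}|\le\rho$ for distinct $k,\ell\in\cH_0$ and
\[
\max_{\ell\in\cH_0}\Big|\Big\{k\in\cH_0:\max_i|\EE G_{ik}G_{i\ell}|>\epsilon_p\Big\}\Big|=O(p^\phi).
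\]
\end{assumption}

The one- and two-sample dependence assumptions of \citet{FLY} imply this with $\epsilon_p=(\log p)^{-2-\kappa}$, since $|G_{i\ell}|\le1$. Only correlations among null coordinates are restricted. We measure signal strength by $\Delta_\ell=|\EE q_\ell(\one)|/(\sigma_\ell\sqrt n)$.

\begin{theorem}\label{thm:fdp}
In either problem, let $n,p\to\infty$ with $\log p=o(n)$ and $\liminf p_0/p>0$, and let Assumption~\ref{as:dep} hold.
\begin{itemize}
\item[(i)] For any $b_p\to\infty$ and any fixed $t^*<1$,
\[
\sup_{b_p/p\le t\le t^*}\left|\frac{V(t)}{p_0t}-1\right|\overset{\PP}{\to}0 .
\]
\item[(ii)] If $|\{\ell:\Delta_\ell\ge\lambda_0\sqrt{2\log p}\}|\to\infty$ for some fixed $\lambda_0>1$, then
\begin{equation}\label{eq:fdp}
\frac{\FDP}{p_0/p}\overset{\PP}{\to}\alpha .
\end{equation}
\end{itemize}
\end{theorem}

\begin{remark}\label{rem:signal}
\citet{FLY} write $X_{i\ell}=\theta_\ell+\xi_{i\ell}$, where $\xi_{i\ell}$ has distribution function $F_\ell$ and pseudomedian zero. They assume
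\begin{equation}\label{eq:smooth}
U_\ell'\ge\kappa_0>0\quad\text{and}\quad|U_\ell''|\le\kappa_1\quad\text{within a fixed distance of }\theta_\ell .
\end{equation}
Their signal strength is $\sqrt n|\theta_\ell|/\varsigma_\ell$, where $\varsigma_\ell^2=4\operatorname{Var}\{F_\ell(-\xi_{1\ell})\}/U_\ell'(\theta_\ell)^2$. In this notation,
\[
\Delta_\ell=\frac{\sqrt n\,|U_\ell(0)-1/2|}{[\EE\{1-2F_\ell(-\xi_{1\ell}-2\theta_\ell)\}^2]^{1/2}} .
\]
We have $\EE|F_\ell(-\xi_{1\ell}-2\theta_\ell)-F_\ell(-\xi_{1\ell})|=|U_\ell(0)-1/2|$. By \eqref{eq:smooth} and Lemma~\ref{lem:var}, $\Delta_\ell=\{1+O(|\theta_\ell|)\}\sqrt n|\theta_\ell|/\varsigma_\ell$ for small $\theta_\ell$, and $\Delta_\ell\ge c\sqrt n$ for $\theta_\ell$ bounded away from zero. So their signal condition, with any $\lambda_0>1$, implies ours. The two-sample calculation is the same.
\end{remark}

Theorem~\ref{thm:fdp} does not follow from Theorem~\ref{thm:md} by the usual second moment argument. That argument needs relative errors that can be summed over about $\log p$ thresholds, while ours are of order $\sqrt{(\log p)/n}$ and may vanish arbitrarily slowly. We instead compare each rejection indicator with an explicit proxy. The differences have summable second moments, and the proxies can be controlled at all thresholds at once.

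\subsection{Optimality of the Range}
\begin{theorem}\label{thm:lower}
Let $F^+$ be any continuous distribution on $(0,\infty)$, and let $F^0$ be its symmetrization. In the one-sample problem, let the coordinates be independent, with $s\ge1$ of them distributed as $F^+$ and the others as $F^0$. Suppose $p/(2^ns)\to\infty$. For every multiple testing procedure, with $R$ rejections, there are locations of the $s$ signals for which
\[
\EE\big[(1-\FDP)\,\II\{R\ge1\}\big]\to0 .
\]
\end{theorem}

Taking $s=n$, we see that no procedure achieves \eqref{eq:fdp} when $\log p\ge n$, however large the nonzero pseudomedians are.

\section{Bootstrap Calibration}\label{sec:boot}
We return to the one-sample procedure of \citet{FLY}. Let $\omega_1,\dots,\omega_n$ be independent and uniform on $\{0,2\}$, and let $\hat\theta_\ell^\star$ be the HL estimator based on $\{X_{i\ell}:\omega_i=2\}$. Their $p$-value is $P_\ell^\star=\PP^\star(|\hat\theta_\ell^\star-\hat\theta_\ell|>|\hat\theta_\ell|)$, where $\PP^\star$ conditions on the data. Let $\FDP^\star$ be the FDP of BH applied to these $p$-values.

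\begin{theorem}\label{thm:boot}
Let $n,p\to\infty$. Assume \eqref{eq:smooth} and, as in the Bahadur representation of \citet{FLY}, uniformly bounded noise densities. Assume also $\liminf p_0/p>0$, Assumption~\ref{as:dep}, and $|\{\ell:\sqrt n|\theta_\ell|/\varsigma_\ell\ge\lambda_0\sqrt{2\log p}\}|\to\infty$ for a fixed $\lambda_0>1$.
\begin{itemize}
\item[(i)] If $\log p=o(n^{1/3})$, then $\FDP^\star/(p_0/p)\to\alpha$ in probability.
\item[(ii)] If $\log p\asymp n^\nu$ with $\nu\in(1/3,1/2)$, there is a model satisfying these assumptions in which $\FDP^\star\to1$ in probability. Its coordinates are independent and share one smooth, compactly supported noise density.
\end{itemize}
\end{theorem}

\section{Conclusion}\label{sec:conc}
With likelihood calibration, HL tests control the FDP throughout the range $\log p=o(n)$, without tuning, moments or smoothness. Several questions remain. We do not treat $\log p\sim cn$ with a small constant $c$, or the bootstrap at the boundary $\log p\asymp n^{1/3}$. We do not claim that the threshold $\epsilon_p$ in Assumption~\ref{as:dep} is optimal. The computation of \eqref{eq:T} and its small-sample performance are also not studied here.

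\begin{thebibliography}{99}\small
\bibitem[Bahadur and Ranga Rao(1960)]{BR} Bahadur, R.~R. and Ranga Rao, R. (1960). On deviations of the sample mean. \emph{Ann. Math. Statist.} \textbf{31} 1015--1027.
\bibitem[Barndorff-Nielsen(1986)]{BN} Barndorff-Nielsen, O.~E. (1986). Inference on full or partial parameters based on the standardized signed log likelihood ratio. \emph{Biometrika} \textbf{73} 307--322.
\bibitem[Benjamini and Hochberg(1995)]{BH} Benjamini, Y. and Hochberg, Y. (1995). Controlling the false discovery rate: a practical and powerful approach to multiple testing. \emph{J. Roy. Statist. Soc. Ser. B} \textbf{57} 289--300.
\bibitem[Birnbaum and Klose(1957)]{BK} Birnbaum, Z.~W. and Klose, O.~M. (1957). Bounds for the variance of the Mann--Whitney statistic. \emph{Ann. Math. Statist.} \textbf{28} 933--945.
\bibitem[Chang et~al.(2016)]{CSZ} Chang, J., Shao, Q.-M. and Zhou, W.-X. (2016). Cram\'er-type moderate deviations for Studentized two-sample $U$-statistics with applications. \emph{Ann. Statist.} \textbf{44} 1931--1956.
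\bibitem[Chang et~al.(2013)]{CTW} Chang, J., Tang, C.~Y. and Wu, Y. (2013). Marginal empirical likelihood and sure independence feature screening. \emph{Ann. Statist.} \textbf{41} 2123--2148.
\bibitem[Chen and Shao(2007)]{CS} Chen, L.~H.~Y. and Shao, Q.-M. (2007). Normal approximation for nonlinear statistics using a concentration inequality approach. \emph{Bernoulli} \textbf{13} 581--599.
\bibitem[Chen and Zhou(2020)]{CZ} Chen, X. and Zhou, W.-X. (2020). Robust inference via multiplier bootstrap. \emph{Ann. Statist.} \textbf{48} 1665--1691.
\bibitem[Fan et~al.(2007)]{FHY} Fan, J., Hall, P. and Yao, Q. (2007). To how many simultaneous hypothesis tests can normal, Student's $t$ or bootstrap calibration be applied? \emph{J. Amer. Statist. Assoc.} \textbf{102} 1282--1288.
\bibitem[Fan et~al.(2022)]{FLY} Fan, J., Lou, Z. and Yu, M. (2022). Robust high-dimensional tuning free multiple testing. arXiv:2211.11959.
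\bibitem[Hodges and Lehmann(1963)]{HL} Hodges, J.~L. and Lehmann, E.~L. (1963). Estimates of location based on rank tests. \emph{Ann. Math. Statist.} \textbf{34} 598--611.
\bibitem[Jing et~al.(2009)]{JYZ} Jing, B.-Y., Yuan, J. and Zhou, W. (2009). Jackknife empirical likelihood. \emph{J. Amer. Statist. Assoc.} \textbf{104} 1224--1232.
\bibitem[Kitamura(2001)]{Kit} Kitamura, Y. (2001). Asymptotic optimality of empirical likelihood for testing moment restrictions. \emph{Econometrica} \textbf{69} 1661--1672.
\bibitem[Liu and Shao(2014)]{LS} Liu, W. and Shao, Q.-M. (2014). Phase transition and regularized bootstrap in large-scale $t$-tests with false discovery rate control. \emph{Ann. Statist.} \textbf{42} 2003--2025.
\bibitem[Owen(1988)]{Owen} Owen, A.~B. (1988). Empirical likelihood ratio confidence intervals for a single functional. \emph{Biometrika} \textbf{75} 237--249.
\bibitem[Petrov(1975)]{Petrov} Petrov, V.~V. (1975). \emph{Sums of Independent Random Variables}. Springer.
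\bibitem[Rio(2009)]{Rio} Rio, E. (2009). Moment inequalities for sums of dependent random variables under projective conditions. \emph{J. Theoret. Probab.} \textbf{22} 146--163.
\bibitem[Shao and Zhou(2016)]{SZ} Shao, Q.-M. and Zhou, W.-X. (2016). Cram\'er type moderate deviation theorems for self-normalized processes. \emph{Bernoulli} \textbf{22} 2029--2079.
\bibitem[Stein(1961)]{Stein} Stein, E.~M. (1961). On the maximal ergodic theorem. \emph{Proc. Natl. Acad. Sci. USA} \textbf{47} 1894--1897.
\bibitem[Stone(1965)]{Stone} Stone, C. (1965). A local limit theorem for nonlattice multi-dimensional distribution functions. \emph{Ann. Math. Statist.} \textbf{36} 546--551.
\bibitem[Wood et~al.(1996)]{WDB} Wood, A.~T.~A., Do, K.-A. and Broom, B.~M. (1996). Sequential linearization of empirical likelihood constraints with application to $U$-statistics. \emph{J. Comput. Graph. Statist.} \textbf{5} 365--385.
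\bibitem[Wu et~al.(2026)]{WYZG} Wu, W., Yang, B., Zhou, W.-X. and Guo, X. (2026). Cram\'er-type moderate deviations for high-dimensional $U$-statistics. arXiv:2612.09435.
\bibitem[Zhou et~al.(2018)]{ZBFL} Zhou, W.-X., Bose, K., Fan, J. and Liu, H. (2018). A new perspective on robust $M$-estimation: finite sample theory and applications to dependence-adjusted multiple testing. \emph{Ann. Statist.} \textbf{46} 1904--1931.
\end{thebibliography}

\appendix

\section{Lemmas}
We use the Hoeffding, Berry--Esseen and Dvoretzky--Kiefer--Wolfowitz (DKW) inequalities freely, and we take $n$ large. For a signed measure $\mu$ of total mass zero, integration by parts gives
\begin{equation}\label{eq:bv}
\Big|\int f\,d\mu\Big|\le\|f\|_V\sup_y|\mu(-\infty,y]| .
\end{equation}

\begin{lemma}\label{lem:deg}
Let $Z_1,\dots,Z_n$ be independent, and let the kernels $k_{ij}$ be bounded by one and centered in each argument. Then $\EE\exp\{c|n^{-1}\sum_{i<j}k_{ij}(Z_i,Z_j)|\}\le C$.
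\end{lemma}
\begin{proof}
Martingale differences satisfy $\|\sum_jd_j\|_r^2\le(r-1)\sum_j\|d_j\|_r^2$ for $r\ge2$ \citep{Rio}. Apply this to the sum over $j$, and then to the sum over $i<j$ given $Z_j$. The $L^r$ norm of $n^{-1}\sum_{i<j}k_{ij}$ is at most $r$. Now expand the exponential.
\end{proof}

The next bound is in the spirit of \citet{BK}.

\begin{lemma}\label{lem:var}
Whether or not $H_0$ holds, $\sigma^2\ge\sigma_0^2$ for a constant $\sigma_0>0$.
\end{lemma}
\begin{proof}
For $\gamma_{ij}=1$, put $A(z)=2\PP(Z_i\le z)-1$ and $B(z)=2\PP(-Z_j\le z)-1$. Both are continuous, so $\int B^2dA=2-2\int AB\,dB$ and $\int B^2dB=2/3$. Hence
\[
\EE g_{ij}(Z_i)^2+\EE g_{ji}(Z_j)^2=\tfrac12\int B^2dA+\tfrac12\int A^2dB=\tfrac23+\tfrac12\int(A-B)^2dB\ge\tfrac23 .
\]
Finally, $g_i$ equals $g_{ij}$ times $(n-1)/n$ in the one-sample problem, and times a factor of at least $\bar\eta$ in the two-sample problem.
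\end{proof}

Let $M(a)=\min\{q(u):\Psi(u)\le a\}$. The set $\{\Psi\le a\}$ is compact, convex and contains $\one$. Therefore
\begin{equation}\label{eq:dual}
T>x\iff M(x^2/2)>0,\qquad x\ge0 .
\end{equation}
Replacing $Z$ by $-Z$ replaces $T$ by $-T$, so it suffices to study upper tails. By Jensen's inequality, $\Psi(u)\le n$ implies $\|u\|_1\le Cn$. Since $\psi(1+s)\ge\psi(1+|s|)$, it also gives
\begin{equation}\label{eq:pinsker}
\Psi(\one+d)\ge n\psi(1+\|d\|_1/n)\ge c\|d\|_1^2/n\qquad\text{whenever }\|d\|_1\le Cn .
\end{equation}
We often combine this with the trivial bound $|q(e)|\le\|e\|_1^2/(2n)$.

\begin{lemma}\label{lem:first}
Let $\hat g=H\one/n$. If $\|\hat g\|^2\ge\sigma_0^2n/2$ and $0<a\le cn$, then $M(a)=q(\one)-\sqrt{2a}\,\|\hat g\|+O(a)$.
\end{lemma}
\begin{proof}
We have $q(\one+e)=q(\one)+e^\top\hat g+q(e)$. If $\Psi(\one+e)\le a$, then $|q(e)|\le Ca$ by \eqref{eq:pinsker}. Let $s=\sqrt{2a}/\|\hat g\|$. The inequality $-ye_i\le\psi(1+e_i)+\psi(1+y)$, with $y=s\hat g_i$, gives
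\[
-e^\top\hat g\le a/s+s\|\hat g\|^2/2+Cns^2=\sqrt{2a}\,\|\hat g\|+O(a).
\]
The feasible point $e=-s(1-Cs)\hat g$ attains this bound up to $O(a)$.
\end{proof}

\section{Proof of Results in \S\ref{sec:inf}}
Assume $H_0$, so that $\EE G_i=0$. We use a change of measure, as in \citet{BR}, but the tilt is linear instead of exponential. For $0<\lambda\le1/2$, put
\[
y_i=\lambda G_i,\qquad v_i=\frac1{1+y_i},\qquad L=\sum_i\log(1+y_i),\qquad d\QQ=e^L\,d\PP .
\]
Under $\QQ$ the $Z_i$ are independent, with laws $\QQ_i$ that agree within each sample. Let $\psi_1(y)=(1+y)\log(1+y)-y$ and $a=\EE_\QQ L=\sum_i\EE\psi_1(y_i)$. Then $a=n\lambda^2\sigma^2\{1+O(\lambda)\}/2$ and $da/d\lambda\asymp n\lambda$. So for $0<x\le c\sqrt n$ there is a unique $\lambda=\lambda(x)$ with $a=x^2/2$, and
\begin{equation}\label{eq:lambda}
\lambda(x)=\frac{x}{\sigma\sqrt n}\{1+O(\lambda)\},\qquad0<\lambda'(x)\le\frac C{\sqrt n}.
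\end{equation}
Write $S=L-a$. Under $\QQ$ it is a sum of independent centered terms of size $O(\lambda)$, with variance $x^2\{1+O(\lambda)\}$.

Fix $\beta\in(0,\sigma_0^2/4]$. Split $[n]$ into $O(1/\beta)$ blocks, each of size at most $\beta n/2$ and contained in one sample. Let $\cI$ be the family of unions of one or two blocks. For $I\in\cI\cup\{\emptyset\}$ we have $\sum_{i\notin I}\EE G_i^2\ge3n\sigma^2/4$. The Berry--Esseen inequality for the terms outside $I$ then gives, for every interval $J$,
\begin{equation}\label{eq:anti}
\QQ(S\in J\mid Z_i,\,i\in I)\le C(\lambda+|J|)/x .
\end{equation}
This bound plays the role of the randomized concentration inequality of \citet{CS}.

Let $\tilde h_{ij}=H_{ij}-g_{ij}(Z_i)-g_{ji}(Z_j)$, which is $\PP$-centered in each argument and vanishes for $i=j$. For a block $B$ and a set $I$, define
\[
\zeta_B=\sup_y\Big|\frac1{\sqrt n}\sum_{i\in B}v_i\big(\II\{Z_i\le y\}-\PP(Z_i\le y)\big)\Big|,\qquad
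D_I=\frac1{2n}\sum_{i,j\in I}v_iv_j\tilde h_{ij}.
\]
For $I\in\cI$ let $\cR_I=1+\sum_{B\subset I}\zeta_B^2+|D_I|$, and let $\cR=\max_{I\in\cI}\cR_I$. By \eqref{eq:bv},
\begin{equation}\label{eq:block}
\Big|\sum_{i\in B}v_i\{f(Z_i)-\EE f(Z_i)\}\Big|\le\|f\|_V\sqrt{n\cR}\qquad\text{for all }f .
\end{equation}

\begin{lemma}\label{lem:exp}
If $\lambda\le c$, then $|\lambda M(a)-S|\le C\lambda\cR$ for every realization of the data.
\end{lemma}
\begin{proof}
Let $G=(G_i)_{i\le n}$, $\eta=Hv/n-G$ and $D=q(v)-v^\top G$. For any $u$, with $e=u-v$,
\begin{equation}\label{eq:qexp}
q(u)=u^\top G+D+e^\top\eta+q(e).
\end{equation}
For positive $u$ put $d_i=e_i/v_i$. Then $\psi(u_i)=\log(1+y_i)+\psi(1+d_i)-u_iy_i$. Summing over $i$ and adding $\lambda$ times \eqref{eq:qexp} gives
\begin{equation}\label{eq:key}
\Psi(u)+\lambda q(u)=L+\Psi(\one+d)+\lambda\{D+e^\top\eta+q(e)\}.
\end{equation}

\emph{Size of the remainders.} Let $W=\{\Psi(v)-a\}/\lambda^2$. We claim that
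\begin{equation}\label{eq:rem}
\max_i|\eta_i|\le C\sqrt{\cR/n},\qquad|D|\le C\cR,\qquad|W|\le C\sqrt{n\cR}.
\end{equation}
We have $v_j-1=-\lambda v_jG_j$ and
\begin{align*}
\eta_i&=\frac1n\sum_jv_j\{H_{ij}-g_{ij}(Z_i)\}+\frac1n\sum_j(v_j-1)g_{ij}(Z_i),\\
D&=D_{[n]}+\frac1n\sum_{i,j}v_ig_{ij}(Z_i)(v_j-1).
\end{align*}
When $i\ne j$ range over two given blocks, $\gamma_{ij}$ and the function $g_{ij}$ do not vary. Apply \eqref{eq:block} block by block. The diagonal contributes $O(1/n)$ to $\eta_i$ and $O(1)$ to $D$. Moreover $D_{[n]}$ is a linear combination of the $D_I$, $I\in\cI$, with bounded coefficients. This proves the first two bounds. Next, $\EE_\QQ\Psi(v)=a$, so $W=\sum_iv_if_i(Z_i)$ with $f_i=\lambda^{-2}(1+y_i)\{\psi(v_i)-\EE_\QQ\psi(v_i)\}$. Here $\EE f_i=0$. Also $\|f_i\|_V\le C$, because $f_i$ is a bounded $C$-Lipschitz function of the monotone function $g_i$. So \eqref{eq:block} gives the third bound.

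\emph{Lower bound.} If $\Psi(u)\le a$, then $\|d\|_1\le Cn$. By \eqref{eq:rem}, $|e^\top\eta|+|q(e)|\le3\|d\|_1^2/n+C\cR$. For small $\lambda$, \eqref{eq:pinsker} and \eqref{eq:key} yield $a+\lambda q(u)\ge L-C\lambda\cR$.

\emph{Upper bound.} Let $w=\lambda^2W/a$. If $|w|>1/2$, then $\cR\ge cn$, and the lemma follows from $|M(a)|\le Cn$ and $|S|\le C\lambda n$. Otherwise consider $u(s)=v+s(\one-v)$ for $|s|\le1$, for which $d_i=sy_i$. The convex function $s\mapsto\Psi(u(s))$ equals $a(1+w)$ at $0$ and vanishes at $1$. If $w\ge0$, its value at $w$ is at most $(1-w)(1+w)a\le a$. If $w<0$, its value at $2w$ is at least $(1-2w)(1+w)a\ge a$. Hence $\Psi(u(s))=a$ for some $|s|\le2|w|$. For this $s$ we have $|d_i|\le C\lambda|W|/n\le C\lambda\sqrt{\cR/n}$, and \eqref{eq:key} gives $a+\lambda q(u(s))\le L+C\lambda\cR$.
\end{proof}

\begin{lemma}\label{lem:mom}
Let the $Z_i$ be independent with laws $\QQ_i'$ that agree within each sample. Suppose $\QQ_i'$ is within $\delta_1$ of $\QQ_i$ in total variation and within $\delta_2\le\delta_1$ in Kolmogorov distance, where $n\delta_1\delta_2\le1$. Then $\EE_{\QQ'}e^{c_1\cR_I}\le C$ for all $I\in\cI$, with absolute constants $c_1,C>0$. In particular this holds for $\QQ'=\QQ$.
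\end{lemma}
\begin{proof}
Each summand in $\zeta_B$ is a function of $Z_i$ with $\QQ_i$-mean zero and bounded $\|\cdot\|_V$ norm. By \eqref{eq:bv} and DKW, $\zeta_B$ is at most $C\sqrt n\delta_2\le C$ plus a sub-Gaussian variable.

The kernel $k=v_iv_j\tilde h_{ij}$ is $\QQ$-centered and has bounded $\|\cdot\|_V$ norm in each argument. So its $\QQ'$-integral in one argument is $O(\delta_2)$. Its $\QQ'$-mean is $\iint k\,d(\QQ_i'-\QQ_i)\,d(\QQ_j'-\QQ_j)=O(\delta_1\delta_2)$. In the Hoeffding decomposition of $D_I$ under $\QQ'$, the mean is therefore $O(n\delta_1\delta_2)$. The linear part is sub-Gaussian with variance proxy $O(n\delta_2^2)$. The degenerate part is covered by Lemma~\ref{lem:deg}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:md}}
Take $\beta=\sigma_0^2/4$ and $x>0$. By \eqref{eq:dual} and Lemma~\ref{lem:exp}, the events $\{T>x\}$ and $\{S>0\}$ differ only when $|S|\le C\lambda\cR_I$ for some $I\in\cI$. We have $d\PP=e^{-a-S}d\QQ$, and $\cR_I$ depends only on $(Z_i)_{i\in I}$. By \eqref{eq:anti} and Lemma~\ref{lem:mom}, for $\lambda\le c$,
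\[
|\PP(T>x)-\PP(S>0)|\le\frac{Ce^{-a}}{\sqrt n}\sum_{I\in\cI}\EE_\QQ\big(\cR_Ie^{C\lambda\cR_I}\big)\le\frac{Ce^{-a}}{\sqrt n}.
\]
Let $\chi_0(s)=e^{-s}\II\{s>0\}$ and $\mathcal N\sim N(0,1)$. Put $m(x)=\EE\chi_0(x\mathcal N)=e^{x^2/2}\bar\Phi(x)$. Then $m(x)\asymp(1+x)^{-1}$ and $|m'(x)|\le C(1+x)^{-2}$. As $\chi_0$ has total variation two, the Berry--Esseen inequality under $\QQ$ gives
\[
e^a\,\PP(S>0)=\EE_\QQ\chi_0(S)=m\big(x\{1+O(\lambda)\}\big)+O(n^{-1/2})=m(x)\{1+O(\lambda)\}+O(n^{-1/2}).
\]
Divide by $m(x)=e^a\bar\Phi(x)$ and use \eqref{eq:lambda}. The case $x=0$ follows by letting $x\downarrow0$. \qed

\section{Proof of Results in \S\ref{sec:mt}}
\subsection{Proof of Theorem~\ref{thm:fdp}(i)}
Write $\Lambda=\log p$, and write $\avg_\ell$ for the average over $\cH_0$. We may assume $\epsilon_p\ge\Lambda^{-3}$. As in \citet{LS}, we reduce to a grid. Fix $\delta>0$ and $t^{**}<1/2$, and put $b=b_p/4$. Let $\mathcal G$ consist of the $x$ for which $t=\bar\Phi(x)$ has the form $b(1+\delta)^j/p\le t^{**}$ with an integer $j\ge0$. By symmetry and monotonicity, it suffices to prove
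\begin{equation}\label{eq:goal}
\max_{x\in\mathcal G}\Big|\avg_\ell t^{-1}\II\{T_\ell>x\}-1\Big|\overset{\PP}{\to}0 .
\end{equation}
We have $|\mathcal G|=O(\Lambda)$. On $\mathcal G$, $c\le x\le\sqrt{2\Lambda}$, $m(x)\asymp1/x$, and $\lambda_\ell=\lambda_\ell(x)\asymp x/\sqrt n\to0$. In order bounds we write $\lambda$ for $x/\sqrt n$. Set $K=\min\{\frac12\log(pt),\Lambda^{3/4}\}$. Since $pt$ runs through a geometric sequence starting at $b\to\infty$,
\begin{equation}\label{eq:sum}
\sum_{x\in\mathcal G}\Big\{K^{-2}+e^{-K}+\frac{e^K}{pt}\Big\}\to0 .
\end{equation}

\paragraph{Step 1: good pairs and moments.}
Call distinct $k,\ell\in\cH_0$ \emph{good} if, for all $i$ and $y$,
\[
|\EE G_{ik}G_{i\ell}|\le\epsilon_p,\qquad|\EE G_{ik}\II\{Z_{i\ell}\le y\}|\vee|\EE G_{i\ell}\II\{Z_{ik}\le y\}|\le3\sqrt{\epsilon_p}.
\]
At most $p^{1+\phi+o(1)}$ pairs are not good. To see this, fix $i,\ell,y$, and let $J$ be the set of null $k$ with $|\EE G_{ik}\II\{Z_{i\ell}\le y\}|>2\sqrt{\epsilon_p}$. With suitable signs, the Cauchy--Schwarz inequality and Assumption~\ref{as:dep} give
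\[
4|J|^2\epsilon_p\le\EE\Big(\sum_{k\in J}\pm G_{ik}\Big)^2\le C|J|p^\phi+|J|^2\epsilon_p .
\]
So $|J|\le Cp^\phi/\epsilon_p$. It is enough to take one $i$ per sample, and to let $y$ range over $O(\epsilon_p^{-1/2})$ quantiles whose levels are $\sqrt{\epsilon_p}$ apart. This proves the count. By \eqref{eq:bv}, a good pair satisfies
\begin{equation}\label{eq:good}
|\EE G_{ik}f(Z_{i\ell})|\le3\sqrt{\epsilon_p}\,\|f\|_V .
\end{equation}

Let $L_{\ell I}=\sum_{i\in I}\log(1+y_{i\ell})$ and $f_\ell=\exp(L_{\ell I}+c_1\cR_{\ell I}/4)$ for $I\in\cI$. The next two bounds hold for all $0<x\le4\sqrt{2\Lambda}$. First,
\begin{equation}\label{eq:pair}
\EE f_kf_\ell\le C\qquad\text{for good pairs.}
\end{equation}
Indeed, tilt observation $i\in I$ by $(1+y_{ik})(1+y_{i\ell})$. The normalizing constant is $1+O(\lambda^2\epsilon_p)$, so the product of these constants is bounded. Under the tilt, the law of $Z_{ik}$ is within $O(\lambda)$ of $\QQ_{ik}$ in total variation. By \eqref{eq:good} it is within $O(\lambda\sqrt{\epsilon_p})$ in Kolmogorov distance. The same holds for $\ell$. As $n\lambda^2\sqrt{\epsilon_p}\to0$, Lemma~\ref{lem:mom} and Cauchy--Schwarz give \eqref{eq:pair}.

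Second, if $s\ge1$ and $sc'\le c_1/2$, then
\begin{equation}\label{eq:single}
\EE\big\{(1+e^{L_{\ell I}})e^{c'\cR_{\ell I}}\big\}^s\le2^s\big(\EE_\QQ e^{2s|L_{\ell I}|}\big)^{1/2}\big(\EE_\QQ e^{c_1\cR_{\ell I}}\big)^{1/2}\le C2^sp^{C_0s^2\beta}.
\end{equation}
The last step uses Hoeffding's lemma and $\lambda^2|I|\le32\beta\Lambda$. The constant $C_0$ depends only on $\sigma_0$.

Now put $\delta_0=1-\phi-2\rho/(1+\rho)>0$ and $r=8/\delta_0$. Fix $\beta$ so small that $4C_0r^2\beta\le\delta_0/4$. Let $c_2=c_1/(400r)$ and $w_{\ell I}=e^{c_2\cR_{\ell I}}$. We also set $w_{\ell\emptyset}=1$ and $L_{\ell\emptyset}=0$.

\paragraph{Step 2: smoothing.}
We smooth with band-limited functions, as in local limit theory \citep{Stone}. Let
\[
\Gamma(s)=\Big(\frac{\sin s}s\Big)^4+\Big(\frac{\sin(s+1)}{s+1}\Big)^4\asymp(1+|s|)^{-4}.
\]
Both $\Gamma$ and $s^2\Gamma(s)$ have the form $\chi(s)=\int\hat\chi(\tau)e^{\ii\tau s}d\tau$ with $\hat\chi$ bounded and compactly supported. Fix $\varepsilon\in(0,1)$. There are real functions $\chi_\pm$ of this form with $|\chi_\pm|\le C_\varepsilon\Gamma$ and
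\[
\chi_-(s)\le e^{-s}\II\{s>\varepsilon\},\qquad e^{-s}\II\{s>-\varepsilon\}\le\chi_+(s),\qquad\|\chi_\pm-\chi_0\|_{L^1}\le C\varepsilon .
\]
To construct them, first choose Schwartz functions with these properties. Approximate those within $\varepsilon\Gamma$ by Schwartz functions with compactly supported transforms, which are dense, and add $\pm\varepsilon\Gamma$. From here on constants may depend on $\varepsilon$, except in this $L^1$ bound.

For $I\in\cI\cup\{\emptyset\}$ define
\[
A_\ell(\chi,I)=m(x)^{-1}e^{L_\ell}\chi(S_\ell)\,w_{\ell I},\qquad A_\ell^K(\chi,I)=A_\ell(\chi,I)\,\II\{S_\ell\le K\}.
\]
By Lemma~\ref{lem:exp}, $\II\{T_\ell>x\}$ lies between $\II\{S_\ell>\varepsilon\}$ and $\II\{S_\ell>-\varepsilon\}$ unless $\varepsilon\le|S_\ell|\le C\lambda\cR_\ell$. On that event,
\[
1\le C\lambda\cR_\ell\,e^{C\lambda\cR_\ell}\,e^{S_\ell}\Gamma(S_\ell)\le C\lambda\,e^{S_\ell}\Gamma(S_\ell)\sum_{I\in\cI}w_{\ell I}.
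\]
Since $e^{S_\ell}/t=e^{L_\ell}/m(x)$, we obtain
\begin{equation}\label{eq:sandwich}
A_\ell^K(\chi_-,\emptyset)-E_\ell\le\frac{\II\{T_\ell>x\}}t\le A_\ell^K(\chi_+,\emptyset)+E_\ell+\frac{\II\{S_\ell>K\}}t,
\end{equation}
where $E_\ell=C\lambda\sum_{I\in\cI}A_\ell^K(\Gamma,I)$. By \eqref{eq:anti}, $\PP(S_\ell>K)\le Ce^{-a-K}/x\le Cte^{-K}$. By \eqref{eq:sum}, the average of the last term in \eqref{eq:sandwich} is $o_\PP(1)$ uniformly on $\mathcal G$.

\paragraph{Step 3: the proxy.}
With $z=1+\ii\tau$,
\[
A_\ell(\chi,I)=\frac{w_{\ell I}}{m(x)}\int\hat\chi(\tau)e^{-\ii\tau a}\prod_i(1+y_{i\ell})^z\,d\tau .
\]
Define $\hat A_\ell(\chi,I)$ by replacing $(1+y_{i\ell})^z$ with $\hat u_{i\ell}=(1+y_{i\ell})^z-zy_{i\ell}$ for every $i\notin I$. It is real, by conjugate symmetry. Writing $l=\log(1+y)$, we have $(1+y)^z-zy=1+\ii\tau\psi_1(y)+(1+y)(e^{\ii\tau l}-1-\ii\tau l)$. Hence, for $\tau$ in a fixed compact set,
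\begin{equation}\label{eq:uhat}
\begin{gathered}
\log\hat u_{i\ell}=\ii\tau\psi_1(y_{i\ell})-\tau^2y_{i\ell}^2/2+O(\tau^2|y_{i\ell}|^3),\\
|\hat u_{i\ell}|\le e^{-\tau^2y_{i\ell}^2/4},\qquad\|\hat u_{i\ell}-1\|_V\le C\lambda^2|\tau| .
\end{gathered}
\end{equation}
Let $\Omega$ be the event that $\sum_{i\notin I}G_{i\ell}^2\ge n\sigma_\ell^2/2$ for all null $\ell$ and all $I\in\cI$. Then $\PP(\Omega^c)\le Cpe^{-cn}\le e^{-c'n}$. Integrating \eqref{eq:uhat} over $\tau$ gives
\begin{equation}\label{eq:proxy}
|\hat A_\ell(\chi,I)|\le Ce^{L_{\ell I}}w_{\ell I}(1+x\II_{\Omega^c}).
\end{equation}

\paragraph{Step 4: the proxy is accurate.}
Fix $\chi\in\{\chi_\pm,\Gamma\}$ and $I\in\cI\cup\{\emptyset\}$, and drop them from the notation. We show that
\begin{equation}\label{eq:accurate}
\sum_{x\in\mathcal G}\EE\Big\{\avg_\ell(A_\ell^K-\hat A_\ell)\Big\}^2\to0 .
\end{equation}
Expand the square into pairs $(k,\ell)$.

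\emph{Diagonal terms.} By \eqref{eq:anti}, $\EE_\QQ\{\Gamma(S_\ell)\mid Z_{i\ell},i\in I\}\le C/x$. Thus
\[
\EE(A_\ell^K)^2\le Cx^2e^{a+K}\EE_\QQ\{\Gamma(S_\ell)w_{\ell I}^2\}\le Ce^K/t .
\]
Also $\EE\hat A_\ell^2\le Cx^2p^{\delta_0/4}$ by \eqref{eq:single} and \eqref{eq:proxy}. After division by $p_0$, these bounds sum to $o(1)$ over $\mathcal G$.

\emph{Distinct pairs that are not good.} Let $\Xi_\ell=e^{L_\ell}\II\{S_\ell\le K\}$, so that $\Xi_\ell\le p^{1+o(1)}$ and $\EE\Xi_\ell\le1$. With $\vartheta=1/(1+\rho)$, a Taylor expansion of each factor gives
\begin{align*}
\EE\Xi_k\Xi_\ell&\le e^{2(1-\vartheta)(a+K)}\prod_i\EE(1+y_{ik})^\vartheta(1+y_{i\ell})^\vartheta\\
&\le\exp\big[x^2\{1-2\vartheta+\vartheta^2(1+\rho)\}+o(\Lambda)\big]\le p^{2\rho/(1+\rho)+o(1)} .
\end{align*}
Moreover $|A_\ell^K-\hat A_\ell|\le Cx(1+\Xi_\ell)(1+e^{L_{\ell I}})w_{\ell I}$. Apply H\"older's inequality with exponents $r/(r-1),2r,2r$, together with \eqref{eq:single}. Each pair contributes at most $p^{2\rho/(1+\rho)+2/r+\delta_0/4+o(1)}$. These pairs form a fraction $p^{\phi-1+o(1)}$ of all pairs, so their total over $\mathcal G$ is at most $p^{-\delta_0/2+o(1)}$.

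\emph{Good pairs.} Use the frequency $\tau$ for $k$ and $\tau'$ for $\ell$. For $i\notin I$ and $s,s'\in[0,1]$, let
\[
J_i(s,s')=\EE(\hat u_{ik}+szy_{ik})(\hat u_{i\ell}+s'z'y_{i\ell})=J_i(0,0)+sb_i+s'b_i'+ss'd_i .
\]
By \eqref{eq:good} and \eqref{eq:uhat},
\begin{gather*}
|J_i(0,0)|\le1-(\tau^2\EE y_{ik}^2+\tau'^2\EE y_{i\ell}^2)/8,\\
|b_i|\le C\lambda^3\sqrt{\epsilon_p}\,|\tau'|,\qquad|b_i'|\le C\lambda^3\sqrt{\epsilon_p}\,|\tau|,\qquad|d_i|\le C\lambda^2\epsilon_p .
\end{gather*}
Recall that $n\lambda^2=x^2$ and $x^2\epsilon_p\to0$. So $\Pi(s,s')=\prod_{i\notin I}J_i(s,s')$ satisfies
\begin{equation}\label{eq:Pi}
|\Pi(s,s')|\le Ce^{-cx^2(\tau^2+\tau'^2)},
\end{equation}
and the same bound holds with one or two factors omitted. The product rule then gives
\begin{equation}\label{eq:dPi}
|\partial_s\partial_{s'}\Pi|\le Cx^2\epsilon_p(1+x|\tau|)(1+x|\tau'|)e^{-cx^2(\tau^2+\tau'^2)} .
\end{equation}
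In the Fourier formula for $\EE(A_k-\hat A_k)(A_\ell-\hat A_\ell)$, the observations in $I$ contribute a factor of modulus at most $C$, by \eqref{eq:pair}. The other observations contribute $\Pi(1,1)-\Pi(1,0)-\Pi(0,1)+\Pi(0,0)$. Integrating \eqref{eq:dPi} and using $m(x)\asymp1/x$, we find
\[
|\EE(A_k-\hat A_k)(A_\ell-\hat A_\ell)|\le Cx^2\epsilon_p .
\]
This sums to $O(\Lambda^2\epsilon_p)=o(1)$ over $\mathcal G$.

It remains to account for the truncation. We have $|A_k-A_k^K|\le CK^{-2}A_k(s^2\Gamma,I)$ and $|A_\ell|\le CA_\ell(\Gamma,I)$. The same Fourier formula and \eqref{eq:Pi} give
\[
\EE A_k(s^2\Gamma,I)A_\ell(\Gamma,I)\le C,\qquad\EE A_k(s^2\Gamma,I)\,e^{L_{\ell I}}w_{\ell I}\le C .
\]
The first bound uses $\Pi(1,1)$, and the second uses $\Pi(1,0)$ at $\tau'=0$. The term with $\Omega^c$ in \eqref{eq:proxy} contributes at most $e^{-cn}$, by H\"older's inequality, \eqref{eq:single} and $|L_k|+|L_{\ell I}|=o(n)$. Thus
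\[
\EE|A_k-A_k^K|\,(|A_\ell|+|\hat A_\ell|)\le CK^{-2}+e^{-cn},
\]
and likewise with $k$ and $\ell$ exchanged. By \eqref{eq:sum}, this completes the proof of \eqref{eq:accurate}.

\paragraph{Step 5: the main term.}
Let $I=\emptyset$, and let $\zeta_\ell^0$ be the value of $\sum_B\zeta_B$ for coordinate $\ell$ when all $v_i=1$. It does not depend on $x$, and $\EE\zeta_\ell^0\le C$ by DKW. By \eqref{eq:bv},
\[
\Big|\sum_i\psi_1(y_{i\ell})-a\Big|\le C\lambda x\zeta_\ell^0,\qquad\Big|\sum_iy_{i\ell}^2-x^2\Big|\le C\lambda x(x+\zeta_\ell^0).
\]
On $\Omega$, \eqref{eq:uhat} therefore gives
\[
\Big|e^{-\ii\tau a}\prod_i\hat u_{i\ell}-e^{-\tau^2x^2/2}\Big|\le C\lambda(1+\zeta_\ell^0)(x|\tau|+x^2\tau^2)e^{-cx^2\tau^2}.
\]
Since $\int\hat\chi(\tau)e^{-\tau^2x^2/2}d\tau=\EE\chi(x\mathcal N)$, integration yields
\[
\max_{x\in\mathcal G}\Big|\avg_\ell\hat A_\ell(\chi_\pm,\emptyset)-\frac{\EE\chi_\pm(x\mathcal N)}{m(x)}\Big|\le C\sqrt{\Lambda/n}\,\avg_\ell(1+\zeta_\ell^0)=o_\PP(1).
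\]
Also $|\EE\chi_\pm(x\mathcal N)-m(x)|\le\|\chi_\pm-\chi_0\|_{L^1}/x\le C\varepsilon m(x)$, with $C$ independent of $\varepsilon$.

\paragraph{Step 6: the error term.}
We show that, for $I\in\cI$ and $0<X\le\sqrt{2\Lambda}$,
\begin{equation}\label{eq:max}
\EE\sup_{X/2\le x\le X}\avg_\ell e^{L_{\ell I}}w_{\ell I}\le C .
\end{equation}
The argument is an elementary case of the maximal inequality for Markov semigroups \citep{Stein}. A superscript $\circ$ marks quantities evaluated at $\lambda_\ell^\circ=\lambda_\ell(4X)$. By Step 1,
\[
\EE\big(\avg_\ell f_\ell^\circ\big)^2\le C+p^{\phi-1+\delta_0/4+o(1)}\le C' .
\]
By \eqref{eq:lambda}, the ratio $\varrho_\ell(x)=\lambda_\ell(x)/\lambda_\ell^\circ$ lies in $[1/10,1/2]$ and satisfies $|\varrho_\ell'|\le C/X$.

Form $Z'$ by keeping each observation independently with probability $\varrho$, and otherwise replacing it with an independent copy. Let $\mathcal T_\varrho f=\EE\{f(Z')\mid Z\}$. Then $\mathcal T_\varrho f=\sum_j\varrho^jf^{(j)}$, where $f^{(j)}$ is the orthogonal Hoeffding component of order $j$.

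Take $\varrho=\varrho_\ell(x)$ and drop the index $\ell$. Since $\EE\{1+\lambda^\circ g_i(Z_i')\mid Z\}=1+y_i$, we have
\[
\mathcal T_\varrho f^\circ=e^{L_I}\,\tilde\EE\exp\{c_1\cR_I^\circ(Z')/4\}.
\]
Here $\tilde\EE$ reweights the conditional law of each $Z_i'$, $i\in I$, by $\{1+\lambda^\circ g_i(Z_i')\}/(1+y_i)$. The $Z_i'$ remain independent. For any $\PP$-centered function $h$,
\[
\tilde\EE\{v_i^\circ(Z_i')h(Z_i')\}=v_i\,\EE\{h(Z_i')\mid Z\}=\varrho\,v_ih(Z_i).
\]
So $\tilde\EE\zeta_B^\circ(Z')\ge\varrho\zeta_B$ and $\tilde\EE D_I^\circ(Z')=\varrho^2D_I$. Jensen's inequality gives $\tilde\EE\cR_I^\circ(Z')\ge\varrho^2\cR_I$, and then $\mathcal T_\varrho f^\circ\ge e^{L_I}w_I$. The supremum in \eqref{eq:max} is thus at most
\[
\sum_{j\ge0}\Big\{\Big|\avg_\ell\varrho_\ell(X)^jf_\ell^{\circ(j)}\Big|+\int_{X/2}^X\Big|\avg_\ell j\varrho_\ell(x)^{j-1}\varrho_\ell'(x)f_\ell^{\circ(j)}\Big|\,dx\Big\}.
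\]
For numbers $|\alpha_\ell|\le1$, orthogonality and $f_\ell^\circ\ge0$ give
\[
\|\avg_\ell\alpha_\ell f_\ell^{\circ(j)}\|_{L^2}\le\|\avg_\ell\alpha_\ell f_\ell^\circ\|_{L^2}\le\|\avg_\ell f_\ell^\circ\|_{L^2}\le C .
\]
The expectation of the sum is therefore at most $C\sum_j(1+j)2^{-j}$, which proves \eqref{eq:max}.

Summing over $X=2^{-j}\sqrt{2\Lambda}$, $j\ge0$, gives $\EE\max_{x\in\mathcal G}\lambda\avg_\ell e^{L_{\ell I}}w_{\ell I}\le C\sqrt{\Lambda/n}\to0$. By \eqref{eq:proxy} and \eqref{eq:accurate}, it follows that $\max_{x\in\mathcal G}\avg_\ell E_\ell=o_\PP(1)$. Now \eqref{eq:sandwich}, \eqref{eq:accurate} and Step 5 bound the maximum in \eqref{eq:goal} by $C\varepsilon+o_\PP(1)$. Let $\varepsilon\downarrow0$. \qed

\subsection{Proof of Theorem~\ref{thm:fdp}(ii)}
Consider a coordinate with $\Delta\ge\lambda_0\sqrt{2\Lambda}$, and assume by symmetry that $\EE q(\one)>0$. The statistic $q(\one)$ has bounded differences, so $q(\one)=\EE q(\one)+O_\PP(\sqrt n)$. Also $\EE(\hat g_i-G_i)^2\le1/n$, so $\|\hat g\|=\sigma\sqrt n+O_\PP(1)$. Both estimates are uniform over distributions. Lemma~\ref{lem:first} gives
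\[
M(\Lambda)\ge\{\lambda_0-1-o_\PP(1)\}\,\sigma\sqrt{2n\Lambda}.
\]
So with probability tending to one, uniformly over such coordinates, $P\le2\bar\Phi(\sqrt{2\Lambda})\le\alpha/p$. BH rejects every coordinate with $P\le\alpha/p$. By Markov's inequality it rejects at least half of these signals with probability tending to one, so $R\to\infty$ in probability.

Choose $b_p\to\infty$ with $\PP(\alpha R\ge b_p)\to1$. With $\hat t=\alpha R/p\le\alpha$, we have $\FDP/(p_0/p)=\alpha V(\hat t)/(p_0\hat t)$ when $R\ge1$. Part (i) finishes the proof. \qed

\subsection{Proof of Theorem~\ref{thm:lower}}
Place the signals uniformly at random. Let $N$ be the number of coordinates whose $n$ observations are all positive. Then $N-s\sim\mathrm{Bin}(p-s,2^{-n})$, so $s/N\to0$ in probability. On $(0,\infty)$ we have $F^0=F^+/2$ as measures. Given the data, the signal set is therefore uniform among the $s$-subsets of these $N$ coordinates. The conditional expected number of true discoveries is at most $Rs/N$. Hence $\EE[(1-\FDP)\II\{R\ge1\}]\le\EE(s/N)\to0$. The same bound holds for at least one deterministic placement. \qed

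\section{Proof of Results in \S\ref{sec:boot}}
Fix a coordinate, and compute $G_i$ and $\sigma$ from the noise $\xi_i$. Write $q_s$ and $\hat g_s$ for $q$ and $\hat g$ computed from $\xi_i-s$. Let $G_+=\sum_iG_i$. Here $U$ denotes the distribution function of $(\xi_1+\xi_2)/2$, with $U'=U'(0)$ and $U''=U''(0)$. If $q_s(\omega)>0$, then $\hat\theta^\star-\theta\ge s$. If $q_s(\omega)<0$, then $\hat\theta^\star-\theta\le s$. The same holds for $q_s(\one)$ and $\hat\theta$. With $e=\omega-\one$,
\begin{equation}\label{eq:bootexp}
q_s(\omega)=q_s(\one)+e^\top\hat g_s+q_s(e).
\end{equation}

\subsection{Proof of Theorem~\ref{thm:boot}(i)}
Let $\Lambda_n=\log(pn)=o(n^{1/3})$, and let $A$ be a large constant. Since the density is bounded, a shift by $s$ changes $g_i$ by $O(|s|)$ uniformly. Apply the Hoeffding decomposition, Hoeffding's inequality and Lemma~\ref{lem:deg} at the multiples $s$ of $1/n$, and extend by monotonicity in $s$. With probability $1-O\{(pn)^{-2}\}$, we get $|G_+|\le C\sqrt{n\Lambda_n}$ with $C$ independent of $A$, and
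\[
q_s(\one)=G_+-nU's+O(\Lambda_n),\qquad\|\hat g_s\|=\sigma\sqrt n+O(\sqrt{\Lambda_n})\qquad\text{for all }|s|\le A\sqrt{\Lambda_n/n}.
\]
This holds for all coordinates at once with probability tending to one, and we work on that event. Since $\sigma=\varsigma U'(n-1)/n$, it follows that
\begin{equation}\label{eq:bahadur}
\sqrt n(\hat\theta-\theta)/\varsigma=G_+/(\sigma\sqrt n)+O(\Lambda_n/\sqrt n).
\end{equation}

Let $0\le x\le C\sqrt{\Lambda_n}$, and take $s$ within $1/n$ of $\hat\theta-\theta\pm x\varsigma/\sqrt n$. Then $q_s(\one)=\mp x\sigma\sqrt n+O(\Lambda_n)$. By Lemma~\ref{lem:deg}, $\PP^\star\{|q_s(e)|>C\Lambda_n\}\le(pn)^{-2}$. We use Cram\'er's theorem for independent, centered, bounded summands with total variance of order $n$. It states that the standardized sum exceeds $y$ with probability $\bar\Phi(y)\{1+o(1)\}$, uniformly for $|y|=o(n^{1/6})$ \citep[Ch.~VIII]{Petrov}. Apply it to $e^\top\hat g_s$ in \eqref{eq:bootexp}, with $y=x+O(\Lambda_n/\sqrt n)$. As $\Lambda_n^{3/2}/\sqrt n\to0$,
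\begin{equation}\label{eq:boottail}
\PP^\star\big(\sqrt n|\hat\theta^\star-\hat\theta|>x\varsigma\big)=2\bar\Phi(x)\{1+o(1)\}+O\{(pn)^{-2}\}.
\end{equation}

For a null coordinate, Lemma~\ref{lem:first} and \eqref{eq:dual} give $T=G_+/(\sigma\sqrt n)+O(\Lambda_n/\sqrt n)$. By \eqref{eq:bahadur} and \eqref{eq:boottail}, $P_\ell^\star=P_\ell\{1+o(1)\}+O\{(pn)^{-2}\}$ uniformly on $\cH_0$. So Theorem~\ref{thm:fdp}(i) also holds for the $P_\ell^\star$.

For a signal, \eqref{eq:bahadur} gives $\sqrt n|\hat\theta|/\varsigma\ge\lambda_0\sqrt{2\log p}-O_\PP(1)$. By \eqref{eq:boottail} at $x=\sqrt{2\log p}$, we have $P^\star\le\alpha/p$ with probability tending to one. Conclude as in the proof of Theorem~\ref{thm:fdp}(ii). \qed

\subsection{Proof of Theorem~\ref{thm:boot}(ii)}
\emph{The model.} Let $h$ be a smooth even density on $[-1,1]$, and let $f_k$ be the density proportional to $h(y)\{2+\cos(ky-\pi/4)\}$. Uniformly in $k$, $f_k$ is bounded and $(f_k*f_k)(0)\ge c$. Also
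\[
(f_k*f_k)'(0)=\int f_k'(y)f_k(-y)\,dy\to\infty\qquad\text{as }k\to\infty,
\]
because $-\sin(ky-\pi/4)\cos(ky+\pi/4)=(1-\sin2ky)/2$.

Let the noise put mass $\delta$ on $f_k$, mass $\pi_+$ on a fixed smooth density on $[10,11]$, and the remaining mass on a fixed smooth density on $[-21,-20]$. Then $\EE\sgn(\xi_1+\xi_2)=2(\pi_++\delta)^2-1+O(\delta^2)$, where the last term does not depend on $\pi_+$. So some $\pi_+=2^{-1/2}+O(\delta)$ makes the pseudomedian zero. For this choice,
\[
\mu_3:=\EE\{1-2F(-\xi_1)\}^3=2^{-1/2}(\sqrt2-1)^3-(1-2^{-1/2})+O(\delta).
\]
Fix $\delta$ small enough that $\mu_3\le-1/5$ for all $k$. We have $U'=2\delta^2(f_k*f_k)(0)\asymp1$ and $U''=4\delta^2(f_k*f_k)'(0)\to\infty$. Below, $k$ is a large fixed number, $n\to\infty$, and the constants in $O(\cdot)$ do not depend on $k$. Take independent coordinates with this noise, $n$ of them with $\theta_\ell=1$ and the others null. All assumptions of the theorem hold.

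\emph{A tilted event.} For a null coordinate, choose $\lambda$ so that $a+n\lambda^3/40=\log p$. Then $n\lambda^3$ grows like a power of $n$, while $n\lambda^4\to0$. Let $A=4/U'$. With $\QQ$-probability $1-O(1/n)$, we have $\cR\le C\log n$, $\sum_iG_i^2=n\sigma^2+O(n\lambda)$, $\sum_iG_i^3=n\mu_3+O(n\lambda)$, and
\begin{equation}\label{eq:tilted}
\hat g_{s,i}=G_i+O(\lambda),\qquad q_s(\one)=G_+-n\{U(s)-1/2\}+O(n\lambda^2)
\end{equation}
for all $i$ and all $0\le s\le A\lambda$. These follow as in part (i), now under $\QQ$. Indeed, the $\QQ$-projection of the shifted kernel is $g_i+O(\lambda)$ uniformly, and $\EE_\QQ q_s(\one)=\EE_\QQ G_+-n\{U(s)-1/2\}+O(n\lambda^2)$. The remaining fluctuations are $O(\lambda\sqrt{n\log n}+\log n)=o(n\lambda^2)$.

Let $\mathcal A$ be this event intersected with $\{|S|\le1\}$. The Berry--Esseen inequality gives $\QQ(\mathcal A)\ge c/\sqrt n$. Hence
\begin{equation}\label{eq:PA}
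\PP(\mathcal A)\ge ce^{-a}/\sqrt n=c\,e^{n\lambda^3/40}/(p\sqrt n).
\end{equation}
On $\mathcal A$, expanding $L=a+O(1)$ gives $G_+=n\lambda\sigma^2+O(n\lambda^2)$. By \eqref{eq:tilted}, $\hat\theta\sim\lambda\sigma^2/U'$ and $n\{U(\hat\theta)-1/2\}=G_++O(n\lambda^2)$. A second order Taylor expansion of $U$ yields
\begin{equation}\label{eq:q2}
q_{2\hat\theta}(\one)=-n\lambda\sigma^2-n\lambda^2\sigma^4U''/U'^2+O(n\lambda^2).
\end{equation}

\emph{The $p$-value on $\mathcal A$.} As $\hat\theta>0$, we have $P^\star\le\PP^\star\{q_0(\omega)\le0\}+\PP^\star\{q_{2\hat\theta}(\omega)\ge0\}$. We use the following consequence of Hoeffding's lemma and Lemma~\ref{lem:deg}. If $\bar e$ has independent, centered, bounded entries, then for every fixed vector $b$,
\begin{equation}\label{eq:mgf}
\EE\exp[\pm\lambda\{\bar e^\top b+q_s(\bar e)\}]\le C\exp(C\lambda^2\|b\|^2).
\end{equation}

The first probability is at most $\EE^\star e^{-\lambda q_0(\omega)}$. Insert \eqref{eq:qexp} and tilt $\omega$ by $e^{-\lambda\omega^\top G}$. The normalizing constant is $\prod_ie^{-y_i}\cosh y_i$. The tilted mean of $\omega_i$ is $1-\tanh y_i=v_i+O(\lambda^2)$. Center $\omega$ at this mean. By \eqref{eq:rem} and \eqref{eq:mgf}, the remaining factor is at most $C\exp\{C\lambda(\cR+n\lambda^4)\}\le C'$. Since $-y+\log\cosh y=-\log(1+y)+y^3/3+O(y^4)$,
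\[
\PP^\star\{q_0(\omega)\le0\}\le C\exp\Big(-L+\sum_iy_i^3/3\Big)\le\exp(-a-n\lambda^3/20).
\]

For the second probability, let $s=2\hat\theta$. Use \eqref{eq:bootexp} and tilt $e$ by $\exp(\lambda e^\top\hat g_s)$. The tilted means are at most $\lambda$ in modulus. So \eqref{eq:mgf}, \eqref{eq:tilted} and \eqref{eq:q2} give
\begin{align*}
\PP^\star\{q_s(\omega)\ge0\}&\le\exp\{\lambda q_s(\one)+\lambda^2\|\hat g_s\|^2/2+O(n\lambda^3)\}\\
&\le\exp\{-a-n\lambda^3(\sigma^4U''/U'^2-C)\}.
\end{align*}
Fix $k$ so large that $\sigma^4U''/U'^2-C\ge1$. Then on $\mathcal A$ we have $P^\star\le2e^{-n\lambda^3/40}/p\le\alpha/p$, and the coordinate is rejected.

By \eqref{eq:PA}, the number of null coordinates for which $\mathcal A$ occurs is binomial, with a mean that grows faster than any power of $n$. There are at most $n$ true discoveries. Hence $\FDP^\star\to1$ in probability. \qed

\end{document}
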